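\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Supports and primitivity of group algebras]{Supports of products and primitivity of group algebras: a short proof of the Alexander--Nishinaka theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alexander and Nishinaka on primitivity of group rings of groups which satisfy their condition $(\ast)$ and have a non-abelian free subgroup of full cardinality. Their theory of SR-graphs is replaced by one induction and a count of the vertices of a forest, and Passman's theorem on field extensions is replaced by an alternating sum. Condition $(\ast)$ appears in their paper in two forms. We prove the theorem for the form used in their proof and applications, and show by an example that it is false for the other.
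\end{abstract}

\maketitle

\section{Introduction}\label{int}

A ring is called (right) primitive when some irreducible right module over it is faithful. Our purpose is to give an elementary proof of a general criterion for a group ring to have this property.

In 1973, Formanek \cite{For} proved that the group algebras of a free product of two non-trivial groups, not both of order two, are primitive. Results of the same kind were obtained by Balogun \cite{Bal} in 1989 for certain amalgamated free products, and by Nishinaka \cite{Ni07,Ni11} in 2007 and 2011 for proper ascending HNN extensions of free groups and for locally free groups. Alexander and Nishinaka \cite{AN} then unified these results by means of the following condition on a group $G$, in which $g^x$ stands for $x^{-1}gx$.

\begin{itemize}
\item[$(\ast)$] For every finite set $M\subseteq G\setminus\{1\}$ there are distinct $x_1,x_2,x_3\in G$ such that
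\[
g_1^{x_{i_1}}g_2^{x_{i_2}}\cdots g_m^{x_{i_m}}\neq1
\]
whenever $m\geq1$, $g_1,\ldots,g_m\in M$, and $i_1,\ldots,i_m\in\{1,2,3\}$ satisfy $i_k\neq i_{k+1}$ for all $k<m$.
\end{itemize}

Their main result, which has since been applied in \cite{So}, \cite{AD} and \cite{Fl1}, reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{AN}}]\label{main}
Suppose that a group $G$ satisfies $(\ast)$ and contains a non-abelian free subgroup of cardinality $|G|$. Let $R$ be either a domain with $|R|\leq|G|$ or an arbitrary field. Then $RG$ is primitive.
\end{theorem}

The order of the quantifiers in $(\ast)$ matters. We have given the condition as it is stated in \cite[Section 3]{AN} and used throughout the proofs and applications there. The wording in the abstract and introduction of \cite{AN} allows $x_1,x_2,x_3$ to depend on $m$. Flores \cite[Remark 2.2]{Fl1} reported this discrepancy, noting that the proof does not cover the weaker condition. We show in Section~\ref{ex} that the theorem is false under the weaker condition, so the reading above is the only one of the two that can be proved.

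The proof in \cite{AN} uses Formanek's method, which is to construct a proper right ideal comaximal with every non-zero ideal. Properness follows from two lower bounds on the size of a support, one for conjugates and one for free generators \cite[Lemmas 3.3 and 3.5]{AN}. Most of the work lies in these bounds. They are derived from two theorems on alternating cycles in certain two-edge coloured graphs, called SR-graphs, and one of these theorems rests on a result of Grossman and H\"aggkvist \cite{GH}. Large fields are handled by a theorem of Passman \cite[Theorem 2]{Ps73}. Recently, Flores \cite{Fl2} carried out the same plan with Ozawa's property PHP in place of $(\ast)$, quoting both the second bound of \cite{AN} and Passman's theorem.

We keep Formanek's method, and we owe to \cite{AN} the plan of combining two bounds on supports. The main change is that we do not add the three conjugates of an element before estimating; each conjugate receives its own free generators. The first bound then follows by deleting one group element at a time, and the second by counting the vertices of a forest. Both are proved in Section~\ref{supp}. In Section~\ref{proof} we treat large fields directly and prove Theorem~\ref{main}. These two sections assume nothing beyond Zorn's lemma and basic facts about free groups.

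Throughout, rings have an identity $1\neq0$, domains need not be commutative, and $[n]:=\{1,\ldots,n\}$. For $u\in RG$ and $x\in G$, we write $\Supp(u)$ for the support of $u$, and we put $\|u\|:=|\Supp(u)|$ and $u^x:=x^{-1}ux$.

\section{Supports of products}\label{supp}

In this section $R$ is a domain, and we prove the two bounds. A non-zero $\alpha\in RG$ may be a zero divisor, so $\|\alpha u\|$ alone cannot be bounded below. Three suitable conjugates of $\alpha$, taken together, do better.

\begin{lemma}\label{conj}
If $G$ satisfies $(\ast)$, then every non-zero $\alpha\in RG$ has conjugates $\alpha_1,\alpha_2,\alpha_3$ under $G$ such that
\[
\|\alpha_1u\|+\|\alpha_2u\|+\|\alpha_3u\|\geq\|u\|\qquad\text{for all }u\in RG.
\]
\end{lemma}

\begin{proof}
Let $A:=\Supp(\alpha)$, and take $x_1,x_2,x_3$ as in $(\ast)$ for $M:=A^{-1}A\setminus\{1\}$. Put $\alpha_i:=\alpha^{x_i}$ and $A_i:=A^{x_i}$. Call distinct elements $g,h\in G$ \emph{$i$-neighbours} if $A_ig\cap A_ih\neq\emptyset$; in that case $gh^{-1}\in M^{x_i}$.

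We use induction on $\|u\|$, the case $u=0$ being trivial. Let $S:=\Supp(u)\neq\emptyset$. We claim that some $g\in S$ has an $i$-neighbour in $S$ for at most one value of $i$. Otherwise we can choose $g_0,g_1,g_2,\ldots$ in $S$, one after another, so that $g_k$ is an $i_k$-neighbour of $g_{k-1}$ and $i_{k+1}\neq i_k$ for all $k\geq1$. As $S$ is finite, $g_p=g_q$ for some $p<q$. Then
\[
(g_pg_{p+1}^{-1})(g_{p+1}g_{p+2}^{-1})\cdots(g_{q-1}g_q^{-1})=1,
\]
contrary to $(\ast)$.

With $g$ as in the claim, write $u=u'+rg$, where $0\neq r\in R$ and $\Supp(u')=S\setminus\{g\}$. Since $R$ is a domain, $\alpha_irg$ has support $A_ig$, of size $|A|$. For two values of $i$ this set misses $A_i(S\setminus\{g\})\supseteq\Supp(\alpha_iu')$, so that $\|\alpha_iu\|=\|\alpha_iu'\|+|A|$. For the third value, $\|\alpha_iu\|\geq\|\alpha_iu'\|-|A|$. Hence
\[
\sum_{i=1}^3\|\alpha_iu\|\geq\sum_{i=1}^3\|\alpha_iu'\|+|A|\geq\|u'\|+1=\|u\|.\qedhere
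\]
\end{proof}

The second bound, a variant of \cite[Lemma 3.5]{AN}, lets us combine any finite number of elements into one without loss in the total size of their supports.

\begin{lemma}\label{free}
Let $B$ be a basis of a free subgroup of $G$, let $J$ be a finite set, and let $y_j,z_j$ $(j\in J)$ be $2|J|$ distinct elements of $B$. If $v_j\in RG$ $(j\in J)$ are not all zero, then
\[
\Big\|\sum_{j\in J}(1+y_j+z_j)v_j\Big\|\geq2+\sum_{j\in J}\|v_j\|.
\]
\end{lemma}

\begin{proof}
The edges $\{g,bg\}$, for $g\in G$ and $b\in B$, are distinct and form a forest, since on each right coset of $\langle B\rangle$ they form a copy of the Cayley tree of $\langle B\rangle$. Let $n:=\sum_j\|v_j\|\geq1$. For each of the $n$ pairs $(j,g)$ with $g\in\Supp(v_j)$, take the two edges $\{g,y_jg\}$ and $\{g,z_jg\}$. With their endpoints, these $2n$ edges form a forest, which therefore has $N\geq2n+1$ vertices.

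Expanding $\sum_j(1+y_j+z_j)v_j$ gives $3n$ terms. Each is a non-zero multiple of one of these $N$ vertices, and every vertex occurs. If $s$ of the vertices occur exactly once, then $3n\geq s+2(N-s)$, and so $s\geq2N-3n\geq n+2$. These $s$ vertices lie in the support of the sum.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

In this section we prove the theorem after one more lemma, which is needed only for fields of cardinality greater than $|G|$. It takes the place of \cite[Theorem 2]{Ps73}. Its proof borrows a classical device from the theory of polynomial identities: a Capelli polynomial detects linear dependence (see \cite{Row}).

\begin{lemma}\label{field}
Let $G$ be an infinite group satisfying $(\ast)$, and let $K$ be a field. Then every non-zero ideal $I$ of $KG$ contains a non-zero element with all coefficients in $\{0,1,-1\}$.
\end{lemma}

\begin{proof}
Take $0\neq\alpha=\sum_{k=1}^n\lambda_kg_k\in I$, with the $g_k$ distinct and the $\lambda_k$ non-zero. After multiplying $\alpha$ by an element of $G$, we may assume that no $g_k$ is $1$. Apply $(\ast)$ to the set of all $g_k^{\pm1}$ and all $g_k^{-1}g_l$ with $k\neq l$. Put $t_k:=x_1$ for odd $k$ and $t_k:=x_2$ for even $k$, and define
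\[
c(\xi_1,\ldots,\xi_n):=\sum_{\sigma\in S_n}\sgn(\sigma)\,\xi_{\sigma(1)}^{t_1}\cdots\xi_{\sigma(n)}^{t_n}\qquad(\xi_1,\ldots,\xi_n\in KG).
\]
This function is $K$-multilinear and vanishes when two arguments coincide. Hence $c(g_1,\ldots,g_n)=\lambda_1^{-1}c(\alpha,g_2,\ldots,g_n)\in I$.

It remains to see that the group elements $w_\sigma:=g_{\sigma(1)}^{t_1}\cdots g_{\sigma(n)}^{t_n}$ are distinct. If $\sigma\neq\tau$ and $k$ is least with $\sigma(k)\neq\tau(k)$, then
\[
w_\sigma^{-1}w_\tau=(g_{\sigma(n)}^{-1})^{t_n}\cdots(g_{\sigma(k+1)}^{-1})^{t_{k+1}}\,(g_{\sigma(k)}^{-1}g_{\tau(k)})^{t_k}\,g_{\tau(k+1)}^{t_{k+1}}\cdots g_{\tau(n)}^{t_n},
\]
which is not $1$ by $(\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G$ is infinite, and there is a set $D\subseteq RG\setminus\{0\}$ with $|D|\leq|G|$ which meets every non-zero ideal. Indeed, if $|R|\leq|G|$, we take all non-zero elements. If $R$ is a field, then by Lemma~\ref{field} we may take those with coefficients in $\{0,1,-1\}$.

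Moreover, $G$ has a free subgroup with a basis $B$ of cardinality $|G|$. For uncountable $G$ the given free subgroup will do, and for countable $G$ we pass to a subgroup of it of infinite rank. Choose elements $y_{\alpha i},z_{\alpha i}\in B$, all distinct, for $\alpha\in D$ and $i\in[3]$. With $\alpha_1,\alpha_2,\alpha_3$ as in Lemma~\ref{conj}, set
\[
\varepsilon(\alpha):=\sum_{i=1}^3(1+y_{\alpha i}+z_{\alpha i})\alpha_i
\qquad\text{and}\qquad
\rho:=\sum_{\alpha\in D}(1+\varepsilon(\alpha))RG.
\]

We claim that the right ideal $\rho$ is proper. Suppose that $1=\sum_\alpha(1+\varepsilon(\alpha))u_\alpha$, a finite sum with $u_\alpha\in RG$, and let $n:=\sum_\alpha\|u_\alpha\|\geq1$. By Lemma~\ref{conj}, $\sum_{\alpha,i}\|\alpha_iu_\alpha\|\geq n$. So Lemma~\ref{free}, applied to the elements $\alpha_iu_\alpha$, gives
\[
n+2\leq\Big\|\sum_{\alpha,i}(1+y_{\alpha i}+z_{\alpha i})\alpha_iu_\alpha\Big\|
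=\Big\|1-\sum_\alpha u_\alpha\Big\|\leq n+1,
\]
a contradiction.

Thus $\rho$ lies in a maximal right ideal $\mathfrak m$. The annihilator of the irreducible module $RG/\mathfrak m$ is an ideal contained in $\mathfrak m$. If it were non-zero, it would contain some $\alpha\in D$, and hence $\varepsilon(\alpha)$. Since $1+\varepsilon(\alpha)\in\mathfrak m$, we would have $1\in\mathfrak m$. Therefore $RG/\mathfrak m$ is faithful, and $RG$ is primitive.
\end{proof}

\section{The weaker form of condition $(\ast)$}\label{ex}

This section is independent of the proof above. Let $(\ast')$ be the condition obtained from $(\ast)$ by allowing $x_1,x_2,x_3$ to depend on $m$ as well as on $M$. We show that $(\ast')$ cannot replace $(\ast)$ in Theorem~\ref{main}, even when $R$ is a finite field.

\begin{proposition}\label{counter}
For each prime $p$ there is a countable group $G$ which satisfies $(\ast')$ and has a non-abelian free subgroup, but for which $KG$ is not primitive for any field $K$ of characteristic $p$.
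\end{proposition}

We use two standard results. First, free groups are residually finite $p$-groups, and a free product of residually finite $p$-groups is again one \cite{Gr}. Second, the augmentation ideal of the group algebra of a finite $p$-group in characteristic $p$ is nilpotent (see \cite{Ps77}).

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $F$ be free of rank two. We construct a chain $G_1\subseteq G_2\subseteq\cdots$ of groups $G_n=P_n\times F$, where each $P_n$ is a finite $p$-group, such that the projections $\pi_n\colon G_n\to F$ extend one another. Let $P_1$ have order $p$. We enumerate each $G_k\setminus\{1\}$ as soon as it is constructed, and let $M_n$ consist of the first $n$ elements of each of the first $n$ lists.

Given $G_n$, form the free product $G_n*\langle t\rangle$ with an infinite cyclic group. Let $W$ be its finite subset consisting of $t$, $t^2$, the elements of $P_n\setminus\{1\}$, and all products
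\[
(t^{-i_1}g_1t^{i_1})\cdots(t^{-i_m}g_mt^{i_m})
\qquad(m\in[n],\ g_k\in M_n,\ i_k\in[3],\ i_k\neq i_{k+1}).
\]
By the normal form for free products, $1\notin W$. As $G_n*\langle t\rangle$ is residually a finite $p$-group, it has a homomorphism $\theta$ to a finite $p$-group $P_{n+1}$ with $1\notin\theta(W)$. The map $g\mapsto(\theta(g),\pi_n(g))$ embeds $G_n$ in $G_{n+1}:=P_{n+1}\times F$, because $\theta$ is injective on $\ker\pi_n=P_n$. Under this embedding $\pi_{n+1}$ extends $\pi_n$. Looking at first coordinates, we see that the elements $x_i:=(\theta(t^i),1)$, $i\in[3]$, are distinct and satisfy the requirement of $(\ast')$ for $M_n$ and every $m\leq n$.

The group $G:=\bigcup_nG_n$ is countable and contains $F$. It satisfies $(\ast')$, since each finite subset of $G\setminus\{1\}$ lies in $M_n$ for all large $n$. Now let $K$ have characteristic $p$, and let $I\neq0$ be the kernel of the map $KG\to KF$ induced by the $\pi_n$. In $KG_n=KP_n\otimes_KKF$ we have $I\cap KG_n=\omega_n\otimes_KKF$, where $\omega_n$ is the augmentation ideal of $KP_n$. So each $I\cap KG_n$ is nilpotent, and $I$ is a non-zero nil ideal. Such an ideal annihilates every irreducible module, and hence $KG$ is not primitive.
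\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C.~R. Abbott and F.~Dahmani, \emph{Property $P_{naive}$ for acylindrically hyperbolic groups}, Math. Z. \textbf{291} (2019), 555--568.

\bibitem{AN} J.~Alexander and T.~Nishinaka, \emph{Non-noetherian groups and primitivity of their group algebras}, J. Algebra \textbf{473} (2017), 221--246; arXiv:1602.03341.

\bibitem{Bal} B.~O. Balogun, \emph{On the primitivity of group rings of amalgamated free products}, Proc. Amer. Math. Soc. \textbf{106} (1989), 43--47.

\bibitem{Fl1} F.~I. Flores, \emph{Extremely proximal actions and primitivity of group rings}, preprint (2026), arXiv:2607.28316.

\bibitem{Fl2} F.~I. Flores, \emph{PHP decompositions and primitivity of group rings}, preprint (2026), arXiv:2609.14814.

\bibitem{For} E.~Formanek, \emph{Group rings of free products are primitive}, J. Algebra \textbf{26} (1973), 508--511.

\bibitem{GH} J.~W. Grossman and R.~H\"aggkvist, \emph{Alternating cycles in edge-partitioned graphs}, J. Combin. Theory Ser. B \textbf{34} (1983), 77--81.

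\bibitem{Gr} K.~W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem{Ni07} T.~Nishinaka, \emph{Group rings of proper ascending HNN extensions of countably infinite free groups are primitive}, J. Algebra \textbf{317} (2007), 581--592.

\bibitem{Ni11} T.~Nishinaka, \emph{Group rings of countable non-abelian locally free groups are primitive}, Internat. J. Algebra Comput. \textbf{21} (2011), 409--431.

\bibitem{Ps73} D.~S. Passman, \emph{Primitive group rings}, Pacific J. Math. \textbf{47} (1973), 499--506.

\bibitem{Ps77} D.~S. Passman, \emph{The Algebraic Structure of Group Rings}, Wiley-Interscience, New York, 1977.

\bibitem{Row} L.~H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, New York, 1980.

\bibitem{So} B.~B. Solie, \emph{Primitivity of group rings of non-elementary torsion-free hyperbolic groups}, J. Algebra \textbf{493} (2018), 438--443.

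\end{thebibliography}

\end{document}
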